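\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Direct summands of direct images]{Direct summands of adjoint direct images and log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bM}{\mathbf M}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
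\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}

\begin{document}

\begin{abstract}
Fujino showed that the base $Y$ of an lc-trivial fibration $f:(X,\Delta)\to Y$ from a sub log canonical pair is log canonical if $K_Y$ is $\Q$-Cartier and $f_*\cO_X(\lceil-\Delta^{<1}\rceil)\simeq\cO_Y$. We prove that this sheaf may have any rank, as long as $\cO_Y$ splits off from it. If no coefficient of $\Delta$ is a negative integer, we also remove the assumption on $K_Y$ and construct log canonical boundaries locally on $Y$. This characterizes singularities of log canonical type by free summands of pluricanonical direct images. The key step is a substitute for semi-ampleness for quotient line bundles of the direct images attached to stable families.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

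Let $f:(X,\Delta)\to Y$ be a Mori fiber space of a $\Q$-factorial log canonical pair. Fujino proved in \cite{F15} that $Y$ is log canonical. He derived this from a theorem on sub log canonical pairs with $K_X+\Delta\sim_{\Q,f}0$, which has two further hypotheses:
\begin{itemize}
\item[(i)] $f_*\cO_X(\lceil-\Delta^{<1}\rceil)\simeq\cO_Y$, and
\item[(ii)] $K_Y$ is $\Q$-Cartier.
\end{itemize}
Hypothesis (i) supplies the rank one condition, on which the nefness of the moduli part rests. Our first theorem shows that no condition on the rank is needed.

\begin{thm}[{cf.~\cite[Theorem 1.1]{F15}}]\label{main1}
Let $X$ be a smooth variety and let $\Delta$ be a $\Q$-divisor on $X$ with simple normal crossing support and coefficients at most one. Let $f:X\to Y$ be a proper surjective morphism to a normal variety with $K_X+\Delta\sim_{\Q,f}0$. Suppose that the inclusion
$$
\cO_Y\to f_*\cO_X(\lceil-\Delta^{<1}\rceil)
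$$
splits locally on $Y$. Then:
\begin{itemize}
\item[(1)] $Y$ locally has a generalized log canonical structure. In particular, $Y$ is log canonical if $K_Y$ is $\Q$-Cartier.
\item[(2)] If all log canonical centers of $(X,\Delta)$ dominate $Y$, then $Y$ is of klt type.
\end{itemize}
\end{thm}

Without (ii), one wants $Y$ to be of {\em lc type}, that is, to admit a log canonical boundary near every point. A generalized log canonical structure does not guarantee this (see Example \ref{ex-cone}). The following theorem is the main result of this paper.

\begin{thm}\label{main2}
Let $(X,\Theta)$ be a log canonical pair and let $f:X\to Y$ be a proper surjective morphism to a normal variety. Let $L$ be a Cartier divisor such that
$$
L\sim_{\Q,f}c(K_X+\Theta)
$$
for a rational number $c>1$. If $\cO_Y$ is locally a direct summand of $f_*\cO_X(L)$, then $Y$ is of lc type.
\end{thm}

The fibers of $f$ may be of log general type here. For instance, $Y$ is of lc type wherever a single sheaf $f_*\cO_X(m(K_X+\Theta))$, with $m\geq2$ and $m(K_X+\Theta)$ Cartier, has a nonzero free summand. In the setting of Theorem \ref{main1} we obtain:

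\begin{cor}\label{cor1}
In Theorem \ref{main1}, suppose that no coefficient of $\Delta$ is a negative integer. Then $Y$ is of lc type.
\end{cor}

For a rational number $c>0$, we say that $Y$ satisfies $(*)_c$ if, locally on $Y$, there are $(X,\Theta)$, $f$, and $L$ as in Theorem \ref{main2} for this $c$, with $\cO_Y$ a direct summand of $f_*\cO_X(L)$. The value $c=1$ is the exact threshold.

\begin{cor}\label{cor2}
Let $Y$ be a normal variety.
\begin{itemize}
\item[(1)] If $c>1$, then $(*)_c$ holds if and only if $Y$ is of lc type.
\item[(2)] If $K_Y$ is $\Q$-Cartier, then $(*)_1$ holds if and only if $Y$ is log canonical.
\item[(3)] If $c<1$, then $(*)_c$ always holds.
\end{itemize}
\end{cor}

We compare these statements with the literature.

\begin{rem}[Known results]
Bakker, Filipazzi, Mauri, and Tsimerman \cite{BFMT} proved that the moduli part of an lc-trivial fibration is b-semi-ample if $\Delta$ is effective over the generic point (see also \cite{HLS}). This removes (ii) for such fibrations, where the sheaf in (i) has rank one. When $(X,\Theta)$ is relatively log Calabi--Yau and $L=0$, Theorem \ref{main2} comes down to their descent of log canonical singularities, which we use.

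Splitting hypotheses are well understood for klt type. Zhuang \cite{Zhu} proved that klt type passes to pure subrings. McDonald \cite{McD} characterized klt type by free summands of $\pi_*\omega_X$ for alterations $\pi$, and Theorem \ref{main1} (2) is a version of his criterion with fibers of positive dimension. For log canonical singularities, \cite{GM} and \cite{TY} treat pure subrings under Cartier or $\Q$-Cartier hypotheses. Purity there is a condition on a whole algebra, whereas we split only one coherent sheaf.
\end{rem}

One case remains which we cannot settle, namely $c=1$ when $K_Y$ is not $\Q$-Cartier.

\begin{conj}\label{conj}
In Theorem \ref{main1}, $Y$ is always of lc type.
\end{conj}

The idea is to replace the moduli part, which is a subsheaf of a Hodge bundle, by the {\em quotient} line bundle defined by the splitting. This quotient is nef whatever the rank is. For $c>1$ it is a quotient of a direct image on a stable family. Such quotients need not be semi-ample (see \cite[Theorem 3.0]{Keel}), but they have a weaker property, which we call tameness and which suffices to produce boundaries.

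Section \ref{sec2} fixes notation and states the results that we quote. Two of them, Theorems \ref{bfmt} and \ref{gmm}, rest on recent preprints. Theorem \ref{main1} uses neither. Theorem \ref{gmm} is used once in the proof of Theorem \ref{main2}, and is unnecessary if $f$ is projective and $K_X+\Theta$ is $f$-semi-ample. In Section \ref{sec3} we construct the quotient line bundle. Section \ref{sec4} treats tame divisors, and Section \ref{sec5} proves tameness for stable families. The main results are proved in Section \ref{sec6}, and Section \ref{sec7} contains two examples.

All varieties are defined over $\C$, and all boundaries have rational coefficients.

\section{Preliminaries}\label{sec2}

\begin{say}[Conventions]
A normal variety $Y$ is of {\em lc type} (resp.~{\em klt type}) if locally there is $\Delta_Y\geq0$ with $(Y,\Delta_Y)$ lc (resp.~klt). A {\em generalized log canonical structure} on an affine $Y$ is a projective resolution $\pi:Y'\to Y$ with a sub lc pair $(Y',B)$ such that $\pi_*B\geq0$ and $-(K_{Y'}+B)$ is $\pi$-nef. An {\em alteration} of a projective variety is a generically finite surjection from a smooth projective variety. We write snc for simple normal crossing, $\nu$ for the numerical dimension, and $\mathbb P(\cH)$ for the space of rank one quotients of $\cH$.

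For a line bundle $P$ on $V$, we put $V[P]=\Spec_V\bigoplus_{k\in\mathbb Z}P^{\otimes k}$. Sections of $P^{\otimes k}$ are regular functions on this $\mathbb G_m$-torsor.
\end{say}

\begin{say}[Orders of forms]\label{orders}
A {\em valuation} always means $w=b\ord_E$, where $E$ is a prime divisor on a normal model and $b\in\Q_{>0}$. For a rational $m$-canonical form $\eta$ we put $a_w(\eta)=b(\ord_E\eta+m)$. By the ramification formula, $a_w(\eta)$ is unchanged when we extend $w$ to a finite field extension and pull back $\eta$.
\end{say}

\begin{thm}[{\cite[Theorem 1.5]{BFMT}}]\label{bfmt}
The moduli part of an lc-trivial fibration whose boundary is effective over the generic point is b-semi-ample.
\end{thm}

\begin{thm}[{\cite{OA}, \cite{Has}}]\label{gmm}
Let $(X,\Theta)$ be a log smooth lc pair, projective over an affine variety $Y$, with $K_X+\Theta$ pseudo-effective over $Y$. Then some minimal model program over $Y$ ends with a good minimal model.
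\end{thm}

More precisely, \cite{OA} proves abundance for projective lc pairs and nonvanishing for smooth projective varieties, and the latter gives minimal models by \cite{Has}. The relative form follows by compactifying and adding the pull-back of a sufficiently ample divisor.

\begin{thm}[{\cite{A03}, \cite[Chapter 5]{F17}}]\label{af}
Let $(E,\Theta)$ be a projective snc pair, where $E$ is a divisor on a smooth variety and $\Theta$ is a boundary. Let $h:E\to Z$ be a morphism to a disjoint union of smooth projective varieties such that each stratum dominates a component. Let $\cL\sim_\Q K_E+\Theta+h^*Q$ be a line bundle with $Q$ nef and big. Then $R^qh_*\cL$ is torsion-free and $H^p(Z,R^qh_*\cL)=0$ for $p>0$ and all $q$.
\end{thm}

\begin{thm}[{cf.~\cite{Vie}}]\label{wp}
Let $g:S\to V$ be a surjection of smooth projective varieties. Let $Q$ and $R$ be $\Q$-divisors on $S$ and $V$ such that $\{Q\}$ has snc support and $Q-g^*R$ is semi-ample. If there is a nonzero map from $g_*\cO_S(K_{S/V}+\lceil Q\rceil)$ to a line bundle $P$, then $P-R$ is pseudo-effective.
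\end{thm}

Indeed, a general finite flat cover of $V$ makes $R$ Cartier. By the covering trick, the direct image twisted by $-R$ is then a summand of the direct image of a relative canonical bundle, and so is weakly positive.

\begin{say}[Stable families]\label{stable}
Let $V$ be smooth. A morphism $f:(\cX,\Theta)\to V$ is locally stable if and only if $(\cX,\Theta+f^*\Sigma)$ is slc for every snc divisor $\Sigma$ on an open subset of $V$. Such a morphism is flat with slc fibers and stays locally stable under base change (see \cite[Chapter 4]{K23}). It is {\em stable} if it is also projective and
$$
\psi:=K_{\cX/V}+\Theta
$$
is $f$-ample. We allow disconnected fibers.

Let $V$ be projective. Then $\psi$ is nef \cite{F18}. A stable lc pair over $\C(V)$ extends, after an alteration, to a stable family which is pulled back from one of maximal variation (see \cite{K23}, \cite{KP}, and \cite[Proposition 2.7]{PX}). For a family of maximal variation with irreducible lc general fibers, $\psi$ is big \cite[Proposition 2.15]{PX}.
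\end{say}

\begin{say}[Strata]\label{strata}
Let $(X,\Theta)$ be a quasi-projective slc pair. Its {\em strata} are its irreducible components and the images of the lc centers of its normalization. For a stratum $Z$, let $\partial Z$ be the union of the strata strictly contained in $Z$. Intersections of strata are unions of strata, unions of strata are seminormal, and $Z\setminus\partial Z$ is normal (see \cite{F14} and \cite{A03}). By seminormality, we have the following two facts.
\begin{itemize}
\item[(a)] $I_{Z_1}+I_{Z_2}=I_{Z_1\cap Z_2}$ for the radical ideals of unions of strata $Z_1$ and $Z_2$.
\item[(b)] If $Z'$ is a union of strata which contains $\partial Z$ but not $Z$, then $I_{Z'}/I_{Z'\cup Z}$ is the push-forward of the radical ideal of the preimage of $\partial Z$ in the normalization of $Z$.
\end{itemize}
\end{say}

\begin{say}[Sources and subadjunction]\label{sources}
We keep this notation. Let $S$ be the normalization of $Z$, and let $m$ be even with $m(K_X+\Theta)$ Cartier. A {\em source} of $Z$ is a stratum $W$ of a dlt model of the normalization of $(X,\Theta)$ which is minimal among those mapping onto $Z$. For general $z\in Z$, a connected component $N_z$ of the fiber $W_z$, with its different, is a klt pair. Let $\alpha$ be a nonzero rational section of $m(K_X+\Theta)|_S-mK_S$. By taking residues, $\alpha$ gives a nowhere vanishing log $m$-canonical form on $N_z$.

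The birational class of $(N_z,\alpha)$ is independent of the source and of the component, and it is compatible with adjunction to a boundary divisor \cite[Theorem 1, Proposition 14, and Theorem 17]{Ksrc}. The reference treats lc pairs. The slc case follows because the preimages of $Z$ in the normalization are related by the gluing involution, which preserves residues \cite[Section 5.1]{K13}. We put $\vol_\alpha(z)=\int_{N_z}|\alpha|^{2/m}$.

We apply the canonical bundle formula to the Stein factorization of $W\to S$. Since $(N_z,\alpha)$ depends only on $z$ and $\alpha$, the result descends to $S$. We get a divisor $B_S\geq0$ and a representative $\bM_\alpha$ of the moduli b-divisor $\bM$ such that
\begin{equation}\label{eq-alpha}
\tfrac1m\dv(\alpha)=B_S+(\bM_\alpha)_S.
\end{equation}
The b-divisor $\bM_\alpha$ depends only on the generic fiber and commutes with generically finite base change \cite{A04}. Log canonical thresholds are integrability thresholds. Hence $\mult_E\bM_\alpha=0$ if $\vol_\alpha$ is bounded above and away from zero near a general point of $E$.

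By Theorem \ref{bfmt}, $k\bM$ is free on some model for some $k\geq2$. A {\em general $G$} means $1/k$ times a general member, regarded as a b-divisor or as its trace on $S$. Then
$$
K_S+B_S+G\sim_\Q(K_X+\Theta)|_S
$$
and $(S,B_S+G)$ is lc. Its lc centers map onto strata, and its non-klt locus is the preimage of $\partial Z$. Every stratum in $\partial Z$ is the image of one of these lc centers \cite[Corollary 11]{Ksrc}. If $C$ is an effective Cartier divisor with $(X,\Theta+C)$ slc, the same holds for $\Theta+C$ and $B_S+C|_S$.

This construction commutes with passing to a $\mathbb G_m$-torsor. It also commutes with finite crepant covers. Indeed, the normalization of a dlt model in such a cover is toroidal at the generic points of its lc centers, so the source upstairs is a generically finite crepant cover of the source downstairs.
\end{say}

\section{The divisor defined by a splitting}\label{sec3}

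\begin{say}[Setting]\label{setting}
Let $Y$ be a normal affine variety with function field $K$. Let $\overline Y$ be a normal projective compactification such that $\overline Y\setminus Y$ is the support of an ample divisor. Let $X\to Y$ be projective and surjective, and let $c=m/r$ with $m,r\in\mathbb Z_{>0}$.

Let $\Omega$ be a formal $r$-th root of a rational $m$-canonical form on $X$. Let $H\subset\C(X)\Omega$ be a finite-dimensional $K$-vector space containing $\Omega$, such that $s^r$ has at most logarithmic poles on a resolution of the generic fiber for all $s\in H$. For a valuation $v$ of $K$ we put
$$
a_v(s)=\min\{a_w(s^r)/r : w\text{ is a valuation of }\C(X)\text{ with }w|_K=v\}.
$$
The minimum is attained on a log resolution. Let $\phi:H\to K$ be $K$-linear with $\phi(\Omega)=1$. We assume:
\begin{itemize}
\item[(a)] $a_v(\Omega)\geq0$ for every $v$ with center on $Y$;
\item[(b)] if $E$ is a prime divisor on $Y$ and $a_E(s)>c-1$, then $\ord_E\phi(s)\geq0$.
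\end{itemize}

We fix a rational top form $\theta$ on $Y$ and put $|s|_v=a_v(s)-c\,a_v(\theta)$. For a finite extension $K'/K$, we define $|\cdot|_{v'}$ on $H\otimes K'$ in the same way, using all components of $X\times_Y\Spec K'$. By \ref{orders}, $|s|_{v'}=|s|_v$ if $s\in H$ and $v'|_K=v$.

A {\em model bundle} is a vector bundle $\cH$ on an alteration $V_0$ of $\overline Y$, with generic fiber $H\otimes\C(V_0)$, which has the following property. Every valuation of $\C(V_0)$ extends to a valuation $v'$ of a finite extension $K'$ such that $|\cdot|_{v'}$ takes values in $v'(K')$ and
$$
\cH\otimes\cO_{v'}=\{s\in H\otimes K' : |s|_{v'}\geq0\}.
$$
\end{say}

\begin{prop}\label{prop-split}
Let $\cH$ be a model bundle. On every sufficiently high resolution $\pi:Y'\to\overline Y$ there is a $\Q$-divisor $B$, compatible with crepant pull-back, with the following properties.
\begin{itemize}
\item[(1)] Over $Y$, the coefficients of $B$ are at most one and $\pi_*B\geq0$. They are less than one if the inequality in {\rm(a)} is always strict.
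\item[(2)] There are a finite surjection $\tau:Y''\to Y'$ and a morphism $Y''\to\mathbb P(\cH)$ by which $\cO(1)$ pulls back to $-c\,\tau^*(K_{Y'}+B)$.
\end{itemize}
\end{prop}

\begin{proof}
We put $p(v)=\inf\{v(\phi(s))-|s|_v : s\in H,\ \phi(s)\neq0\}$. Let $v'$ be as in the definition of a model bundle, and let $v=v'|_K$. We claim that $\phi(\cH\otimes\cO_{v'})$ is generated by an element of value $p(v)$.

Given $s\in H$, choose $b\in K'$ with $v'(b)=-|s|_v$. Then $bs\in\cH\otimes\cO_{v'}$, so a generator has value at most $p(v)$. Conversely, let $t\in\cH\otimes\cO_{v'}$ with $\phi(t)\neq0$. Choose $b\in K'$ very close to $1/\phi(t)$ at $v'$ and very close to $0$ at the other extensions of $v$. Put $s=\Tr_{K'/K}(bt)$. Then $\phi(s)$ is close to the local degree of $v'$ over $v$, so $v(\phi(s))=0$. Writing the trace as a sum of conjugates, we get
$$
|s|_v\geq\min_{v''|v}|bt|_{v''}\geq-v'(\phi(t)).
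$$
Hence $p(v)\leq v'(\phi(t))$, and the claim follows.

We blow up $V_0$ so that the fractional ideal $\phi(\cH)$ is invertible. By flattening, the normalization $Y''$ of a sufficiently high $Y'$ in $\C(V_0)$ maps to $V_0$. By the claim, $\phi(\cH)\cO_{Y''}$ is the sheaf of the divisor $-\tau^*\sum_Ep(\ord_E)E$. We take $K_{Y'}=\dv(\theta)$ and define
$$
\mult_EB=1-a_E(\theta)+p(\ord_E)/c=1-\tfrac1c\sup\{a_E(s):\phi(s)=1\}.
$$
Then (2) holds. Taking $s=\Omega$ gives the upper bounds in (1). Let $E$ be a divisor on $Y$ with uniformizer $x$. If $\phi(s)=1$ and $a_E(s)>c$, then $s/x$ contradicts (b). Thus $\mult_EB\geq0$.
\end{proof}

\section{Tame divisors}\label{sec4}

The next definition is modeled on the conditions of integrability and torsion combinatorial monodromy in \cite{BFMT}.

\begin{defn}[Tame divisors]
A nef line bundle $P$ on a projective variety $V$ is {\em tame} if it satisfies the following conditions.
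\begin{itemize}
\item[(T1)] Let $W\to V$ be a morphism from a smooth projective variety. Then either $P|_W\sim_\Q0$, or, after an alteration of $W$, the class $P|_W-\varepsilon N$ is pseudo-effective for some free divisor $N\not\sim0$ and some $\varepsilon>0$.
\item[(T2)] For each $p\in V[P]$, there is a complete subscheme of $V[P]$ containing all connected complete curves through $p$.
\end{itemize}
\end{defn}

\begin{lem}\label{tame-basic}
Let $P$ be a line bundle on a projective variety $V$.
\begin{itemize}
\item[(1)] Tameness is preserved by pull-back and by adding a free divisor. If $V$ is normal, it descends along finite surjections onto $V$. For $k>0$, $P$ is tame if and only if $kP$ is, so tameness makes sense for $\Q$-divisors.
\item[(2)] If $P$ is tame and $V$ is smooth, there are a birational morphism $\mu:\widetilde V\to V$ and a contraction $h:\widetilde V\to Z$ such that $\mu^*P\sim_\Q h^*P_Z$ with $P_Z$ nef and big.
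\end{itemize}
\end{lem}

\begin{proof}
(1) The assertions on (T1), and those on pull-backs, are immediate. A finite surjection onto a normal variety is universally open, and so is $V[P]\to V[kP]$. Thus connected complete curves lift through any chosen point. This gives descent of (T2) and the statement on $kP$. If $N$ is free, a connected complete curve in $V[P+N]$ lies over one fiber of the morphism given by $|N|$. On this fiber $N$ is trivial, so (T2) holds for $P+N$.

(2) Suppose first that no $P$-trivial curve passes through a very general point. We show by induction on $\dim V$ that $P$ is big. After an alteration, take $N$ and $\varepsilon$ as in (T1). By induction, $P$ is big on the very general fibers of the morphism given by $|N|$. Therefore $(P+N)^{\dim V}>0$. Since $P-\varepsilon N$ is pseudo-effective, $P$ is big.

In general we take the nef reduction $V\dashrightarrow Z$ of \cite{nef}. By (T1), $P$ is torsion on its general fibers. After flattening, $P$ is $\Q$-linearly equivalent to a nef vertical divisor, hence to the pull-back of a nef $\Q$-divisor $P_Z$. No $P_Z$-trivial curve passes through a very general point. The first case, applied to a resolution of a multisection, shows that $P_Z$ is big.
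\end{proof}

Condition (T2) allows us to glue these fibrations.

\begin{lem}\label{glue}
Let $P$ be tame on a smooth projective variety $V$, and let $E+T''$ be a reduced snc divisor. Suppose that $\nu(P|_W)=j$ for every stratum $W$ of $E+T''$ contained in $E$. Then there is a log resolution $\mu:\widetilde V\to V$, isomorphic over the generic points of the strata of $E+T''$, with the following property. The strict transform $\widetilde E$ has a morphism $h:\widetilde E\to Z$ onto a disjoint union of smooth projective varieties of dimension $j$, every $W$ as above dominates a component of $Z$, and
$$
\mu^*P|_{\widetilde E}\sim_\Q h^*P_Z
$$
with $P_Z$ nef and big.
\end{lem}

\begin{proof}
For each $W$, Lemma \ref{tame-basic} gives $\widetilde W\to W$ and $h_W:\widetilde W\to Z_W$ with $\dim Z_W=j$. Replacing $P$ by a multiple, we have $P|_{\widetilde W}\simeq h_W^*P_W$ for a nef and big line bundle $P_W$. We put $\widehat Z_W=Z_W[P_W]$.

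The fibers of $\widetilde W\to W$ are connected and $P$-trivial. Hence, over the complement of the augmented base locus of $P_W$, the map $h_W$ descends to a morphism on an open subset of $W$. Let $W_1\subset W$ be a smaller stratum. A component of its preimage which dominates $W_1$ also dominates $Z_W$, because $\nu(P|_{W_1})=j$. So $h_W$ is defined at the generic point of $W_1$. It induces a dominant, generically finite, equivariant rational map $\widehat Z_{W_1}\dashrightarrow\widehat Z_W$.

These maps generate an equivalence relation on the very general points of $\coprod\widehat Z_W$, which is a countable union of generically finite correspondences. A point of $\widehat Z_W$ determines a connected complete subvariety of $V[P]$. By (T2), the subvarieties belonging to one class lie in a single complete subscheme. A section of $kP|_W$ takes only finitely many values on the part of this subscheme over $W$. These sections define a generically finite map on $\widehat Z_W$. Therefore the classes are finite, and there are only finitely many correspondences.

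Let $Z$ be a smooth projective model of the quotient of $\coprod Z_W$ by the induced relation. Choose a nonzero section of a multiple of each $P_W$, and multiply the values over each class. We get an invariant homogeneous rational function $t$ on $\coprod\widehat Z_W$. After taking powers, it has the same degree $k>0$ everywhere. Invariant functions are regular at the generic points of all strata $W$ and agree on intersections of components of $E$, so they glue. Thus we have a rational map $h:E\dashrightarrow Z$ and a rational section $t$ of $kP|_E$. At the generic point of each $W$, the map $h$ is defined and $t$ is a generator.

By flattening, we may assume that every $Z_W$ is normal and finite over $Z$. The order of $t$, as a section of $kP_W$, along a valuation is preserved by the generating maps. Hence it depends only on the restriction of the valuation to $Z$. So the divisors of $t$ on the $Z_W$ are the pull-backs of one $\Q$-divisor $kP_Z$, which is nef and big.

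We resolve $h$ by a log resolution which is isomorphic over the generic points of the strata. Then $\mu^*\dv(t)$ and $kh^*P_Z$ agree on each component of $\widetilde E$ and are trivial at the generic points of its double locus. They are equal since $\widetilde E$ is $S_2$.
\end{proof}

We now lift sections from the strata, as in Shokurov's theory of complements.

\begin{thm}\label{complement}
Let $V$ be a smooth projective variety, and let $B$ be a $\Q$-divisor with snc support and coefficients at most one. Suppose that $P=-(K_V+B)$ is tame and big. Then there is a sub lc pair $(V,B^+)$ with $K_V+B^+\sim_\Q0$ such that $\mult_FB^+\geq0$ whenever $\mult_FB\geq0$.
\end{thm}

\begin{proof}
Let $T=B^{=1}$. We blow up the strata of $T$ in order of increasing dimension and pull back $B$ crepantly. Then each stratum of the new $T$ lies in a component of $T$ with the same image in the old $V$. In particular, $P$ has the same numerical dimension on both. We put $A=\lceil-B^{<1}\rceil$. Below, $k$ is large and divisible.

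Fix $j$ and write $T=T'+E+T''$, where $P$ has numerical dimension $<j$, $=j$, and $>j$ on the components of $T'$, $E$, and $T''$ respectively. By our choice of $V$, Lemma \ref{glue} applies to $E+T''$ and gives $\mu$ and $h:\widetilde E\to Z$. We may assume that $\mu$ is also a log resolution of $B$. The set $h(\mu^{-1}T')$ is nowhere dense, because $P$ has numerical dimension less than $j$ on $T'$.

We claim that the restriction
\begin{equation}\label{lift}
H^0(E\cup T',kP+A)\to H^0(T',kP+A)
\end{equation}
is surjective. The obstruction to lifting a section lies in $H^1(E,\cL)$ and vanishes on $E\setminus T'$, where
$$
\cL=\cO_E(kP+A-T')\sim_\Q K_E+\Theta+(k+1)P|_E,\qquad\Theta=(T''+\{B\})|_E.
$$
Write $K_{\widetilde E}+\widetilde\Theta=\mu^*(K_E+\Theta)$ and $\widetilde\cL=\mu^*\cL(\lceil-\widetilde\Theta^{<1}\rceil)$. Since $\widetilde E\to E$ is an isomorphism over all points of codimension one, $\mu_*\widetilde\cL=\cL$. So $H^1(E,\cL)$ injects into $H^1(\widetilde E,\widetilde\cL)$. By Theorem \ref{af}, the latter group is $H^0(Z,R^1h_*\widetilde\cL)$, and $R^1h_*\widetilde\cL$ is torsion-free. The obstruction is supported in $h(\mu^{-1}T')$, so it is zero. This proves the claim.

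Moreover, $H^1(V,kP+A-T)=0$ by Kawamata--Viehweg vanishing. Together with \eqref{lift} for all larger $j$, this shows that every section of $kP+A$ on $E\cup T'$ extends to $V$.

Since $P_Z$ is nef and big, there is an effective divisor $F$ on $Z$, independent of $k$, which contains $h(\mu^{-1}T')$ and for which $kP_Z-F$ is free. Let $C\in|kP_Z-F|$ be general. Then $h^*(F+C)$ defines a section of $kP$ on $E$ vanishing on $T'$. We multiply it by the equation of $A$, extend it by zero to $E\cup T'$, and lift it to $V$. Its divisor $D\in|kP+A|$ has the following property for each stratum $W$ of $T$ with $\nu(P|_W)=j$:
\begin{equation}\label{klt}
W\not\subset\Supp D\quad\text{and}\quad(W,(\{B\}+D/k)|_W)\text{ is klt}.
\end{equation}
Indeed, on the strict transform of $W$, the divisor $D$ pulls back to a divisor independent of $k$ plus a general member of a free system. Since $P$ is nef and big, the same reasoning gives a member satisfying \eqref{klt} for $W=V$.

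Condition \eqref{klt} is open, so a general $D\in|kP+A|$ satisfies it for $V$ and for all strata of $T$. At each point of $V$, we apply inversion of adjunction to the smallest stratum through the point. We find that $(V,T+\{B\}+D/k)$ is lc. Thus $B^+=B+(D-A)/k$ has the required properties.
\end{proof}

\section{Direct images of stable families}\label{sec5}

We fix positive integers $m$ and $r$, with $m$ even and $c=m/r>1$.

\begin{defn}[Rooted families]
A {\em rooted family} over a smooth projective variety $V$ is a stable family $f:(\cX,\Theta)\to V$ with $m\psi$ Cartier, together with a locally stable morphism $(\widehat\cX,\widehat\Theta)\to V$ with a $\mathbb G_m$-action. We require that $\widehat\cX/\mu_r=\cX[m\psi]$ equivariantly, and that this quotient is crepant for $\widehat\Theta$ and the pull-back of $\Theta$.

Let $\cL_k$ be the sheaf on $\cX$ of functions of weight $k$ on $\widehat\cX$, so that $\cL_r=\cO_\cX(m\psi)$. We put $\cH_k=f_*\cL_k$.
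\end{defn}

Rooted families can be pulled back, and $\cL_k$ is flat over $V$. We keep the same letters after a base change. The goal of this section is:

\begin{thm}\label{tame}
For a rooted family, $\cH_1$ is a vector bundle whose formation commutes with base change, and $\cO(1)$ on $\mathbb P(\cH_1)$ is tame.
\end{thm}

Every stratum $\cZ$ of $(\cX,\Theta)$ dominates $V$. We write $g:S\to V$ for its normalization, $\widehat\cZ$ for its reduced preimage in $\widehat\cX$, and $\widehat S$ for the normalization of $\widehat\cZ$. The $\widehat\cZ$ are exactly the strata of $\widehat\cX$. By \ref{sources},
$$
K_{S/V}+B_S+G\sim_\Q\psi|_S,
$$
and the crepant pull-back of $B_S+G$ to $\widehat S$ is effective. For a union of strata $\cZ$, let $\mathcal I_{\cZ,k}\subset\cL_k$ be the weight $k$ part of the ideal of $\widehat\cZ$.

We call a stratum {\em moving} if $\psi|_S-\varepsilon g^*N$ is $\Q$-linearly equivalent to an effective divisor for some free $N\not\sim0$ on $V$ and some rational $\varepsilon>0$. The next lemma is the reason for the hypothesis $c>1$. It follows the method of \cite{Vie} and \cite{KP}.

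\begin{lem}\label{pieces}
Let $k\geq1$. Let $\cZ$ be a stratum, let $\cZ'$ be a union of strata containing $\partial\cZ$ but not $\cZ$, and put $\mathcal J=\mathcal I_{\cZ',k}/\mathcal I_{\cZ'\cup\cZ,k}$. Then $R^if_*\mathcal J=0$ for $i>0$. A line bundle $P$ with a nonzero map $f_*\mathcal J\to P$ is pseudo-effective. If $\cZ$ is moving, so is $P-\varepsilon'N$ for some $\varepsilon'>0$.
\end{lem}

\begin{proof}
By \ref{strata} (b) and \ref{sources}, $\mathcal J$ is the weight $k$ part of the multiplier ideal of the crepant pull-back of $B_S+G$ to $\widehat S$. We may assume that there is a rational function $e\neq0$ of weight $k$ on $\widehat S$. Then $e^r$ is a rational section of $km\psi|_S$, and we put $D=\frac1r\dv(e^r)\sim_\Q kc\,\psi|_S$.

For $u\in\C(S)$, the function $ue$ is a section of $\mathcal J$ exactly where $(S,B_S+G-D-\dv(u))$ is sub klt. Thus, on a log resolution $\mu:S'\to S$,
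$$
\mathcal J\simeq\mu_*\cO_{S'}(K_{S'/V}+\lceil Q\rceil),\qquad Q=\mu^*(D-K_{S/V}-B_S-G).
$$
Here $Q\sim_\Q(kc-1)\mu^*\psi$ and $kc>1$. Kawamata--Viehweg vanishing gives the first assertion.

If $\cZ$ is moving, write $\psi|_S\sim_\Q\varepsilon g^*N+\Gamma$ with $\Gamma\geq0$, let $\mu$ also resolve $\Gamma$, and choose $0<\delta<kc-1$ with $\lceil Q-\delta\mu^*\Gamma\rceil=\lceil Q\rceil$. Otherwise put $\delta=0$. For every ample $\Q$-divisor $R$ on $V$, the divisor $(kc-1-\delta)\psi+g^*R$ is ample on $S$. By Theorem \ref{wp}, $P-\delta\varepsilon N+R$ is pseudo-effective. We let $R$ tend to zero.
\end{proof}

\begin{say}[Supports]\label{supports}
We filter $\cL_k$ by adding one stratum at a time. Lemma \ref{pieces} gives $R^if_*\mathcal I_{\cZ,k}=0$ for $i,k>0$ and for every union of strata $\cZ$. Applied over points, it shows that $\cH_k$ is locally free and commutes with base change. Applied over curves, it shows that $\cH_k$ is nef. In particular,
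\begin{equation}\label{nowhere}
\text{a nonzero map }\cH_k\to\cO_V\text{ is surjective.}
\end{equation}

Let $\cH_1\to P$ be a quotient line bundle. By \ref{strata} (a) and the vanishing above, there is a smallest union of strata $\cZ$ such that $f_*\mathcal I_{\cZ,1}$ maps to zero in $P$. We call it the {\em support} of the quotient. When $V$ is a point, this defines the support of a nonzero linear form on $H^0(\cX,\cL_1)$. By minimality, $P$ receives a nonzero map as in Lemma \ref{pieces} from each irreducible component of the support.
\end{say}

\begin{lem}\label{extend}
Let $\cZ$ be a stratum with geometrically irreducible generic fiber, and let $V^\circ\subset V$ be the complement of an snc divisor $\Sigma$. Suppose that $(S,B_S)\simeq(S^*,B^*)\times V^\circ$ over $V^\circ$. Suppose also that $\bM$ has a representative with no component, on any model, dominating $S^*$. Then the isomorphism extends to $(S,B_S)\simeq(S^*,B^*)\times V$, and the trace of a general $G$ is pulled back from $S^*$.
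\end{lem}

\begin{proof}
A general $G$ differs from the given representative by $\frac1k\dv(u)$. The function $u$ has no pole on the general fibers of a projective model of $S$ over $S^*$. So $u\in\C(S^*)$, and $G=G^*\times V^\circ$ over $V^\circ$.

By \ref{sources}, the pairs $(S,B_S+G)$ and $(S^*,B^*+G^*)\times V$ both stay lc after adding the pull-back of $\Sigma$. Hence neither boundary has a component over $\Sigma$, and all divisors over $\Sigma$ have nonnegative discrepancy for both pairs. Therefore their relative log canonical algebras coincide. Both pairs are relatively canonically polarized, so they are isomorphic.
\end{proof}

\begin{lem}\label{dichotomy}
Let $\cZ$ be a stratum with geometrically irreducible generic fiber. After an alteration of $V$, either $\cZ$ is moving or it is {\em constant} in the following sense: $(S,B_S)\simeq(S^*,B^*)\times V$, the trace of a general $G$ is pulled back from $S^*$, and $\widehat S\simeq\widehat S^*\times V$ compatibly and equivariantly.
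\end{lem}

\begin{proof}
Suppose that $\cZ$ is not moving on any alteration. We begin with an observation. Let $\Lambda\geq0$ be a divisor on $S$ such that the generic fiber of $(S,\Lambda)$ extends to a stable family $(S^{\rm st},\Lambda^{\rm st})\to V$. By \ref{stable}, every vertical divisor has nonnegative discrepancy for $(S^{\rm st},\Lambda^{\rm st})$. So the relative log pluricanonical forms of this family, twisted by any line bundle from $V$, are also such forms on $(S,\Lambda)$.

If the variation is positive, then by \ref{stable}, after an alteration, some multiple of $K_{S^{\rm st}/V}+\Lambda^{\rm st}$ minus a free $N\not\sim0$ has a section. It follows that $(S,B_S+G)\to V$ is generically isotrivial whenever $G$ is an effective representative of $\bM$ for which the generic fiber is lc.

Fix a general $G_1$. After an alteration, we trivialize $(S,B_S+G_1)$ over an open set, with fiber $(S^*,B^*+G_1^*)$. For general $G_2$, the pair $(S,B_S+\frac12(G_1+G_2))$ is generically isotrivial too. A trivialization of it also trivializes $(S,B_S+G_1)$. It differs from ours by a constant automorphism, because a stable pair has finitely many automorphisms. Hence no component of $G_2$ dominates both $V$ and $S^*$.

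Take a model $S'$ mapping to $V$ and to $S^*$ on which $\bM$ is semi-ample. If $\bM$ is nontrivial on the general fibers of $S'\to V$, then by Bertini's theorem all components of a general $G_2$ dominate $V$. So none dominates $S^*$. Otherwise, after blowing up $V$, the b-divisor $\bM$ is pulled back from a semi-ample $\Q$-divisor $N$ on $V$. Then $\psi-g^*N\sim_\Q K_{S/V}+B_S$, and this is $\Q$-linearly effective by the observation. So $N\sim_\Q0$. In both cases Lemma \ref{extend} applies after blowing up $V$.

Now a multiple of $m\psi|_S$ is pulled back from $S^*$. After a finite \'etale cover of $V$, so is $m\psi|_S$, and $S[m\psi]$ is a product. The crepant pull-back of $B_S$ to $\widehat S$ is effective. Hence $\widehat S\to S[m\psi]$ is \'etale over the smooth locus of $S^*$ minus $\Supp B^*$. By the product formula for fundamental groups, it becomes a product after another finite \'etale cover of $V$.
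\end{proof}

\begin{proof}[Proof of {\rm(T1)} in Theorem \ref{tame}]
After a base change, we have a quotient line bundle $\cH_1\to P$ on $V$. After an alteration, all strata have geometrically irreducible generic fibers, and each is moving or constant. Let $\cZ_i$ be the components of the support $\cZ$. If some $\cZ_i$ is moving, we conclude by Lemma \ref{pieces}.

If all $\cZ_i$ are constant, restriction to the $\widehat S_i$ gives maps
$$
\cH_k\to\bigoplus_iH^0(\widehat S_i^*,\cO)_k\otimes\cO_V
$$
with kernels $f_*\mathcal I_{\cZ,k}$. By \eqref{nowhere}, their images are constant subbundles. Thus $P$ is a quotient of a trivial bundle, so it is free, and (T1) holds. We also record that $\widehat\cZ\simeq\widehat Z\times V$ in this case.
\end{proof}

For (T2) we use sources as invariants, following an idea of \cite{FG} and \cite{BFMT}. Let $Z$ and $Z'$ be unions of strata in two fibers of $f$. An equivariant isomorphism $u:\widehat Z\to\widehat Z'$ induces an isomorphism $(Z,m\psi)\simeq(Z',m\psi)$. We call $u$ {\em admissible} if $(N_z,\alpha)$ is birational to $(N_{u(z)},u_*\alpha)$ for very general $z$ in each component of $Z$. Compositions of admissible isomorphisms are admissible. Note that $\mathbb P(\cH_1)[\cO(1)]=\cH_1^\vee\setminus0$.

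\begin{lem}\label{curves}
Let $p_0$ and $p_1$ lie on a connected complete curve in $\cH_1^\vee\setminus0$. Then an admissible isomorphism between their supports takes $p_0$ to $p_1$.
\end{lem}

\begin{proof}
We may assume that the curve is the image of a smooth projective curve $C$, and that $p_0$ and $p_1$ are the images of $t_0\neq t_1$. We pull the family back to $C$. After a finite cover, the proof of (T1) applies to the quotient $\cH_1\to\cO_C$. No component of the support can be moving. So $\widehat\cZ=\widehat Z\times C$, and the linear form is constant.

The strata of the fiber $\cX_t$ are the strata of $(\cX,\Theta+\cX_t)$ contained in $\cX_t$. By \ref{sources}, those inside a component $Z_i\times t$ are the images of the lc centers of $(S_i,B_{S_i}+G+g^*t)$ over $t$. This pair is a product, so these strata do not depend on $t$. Therefore the support of the linear form at every $t$ is $Z\times t$.

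It remains to compare the sources. Take a dlt model of the normalization of $(\cX,\Theta+\cX_{t_0}+\cX_{t_1})$, and in it a source $W$ of $Z_i\times C$. For general $z\in Z_i$, let $W_z$ be a connected component of the preimage of $z\times C$. Let $\Theta_z$ be the boundary induced by $\Theta$, and let $W_z\to C'\to C$ be the Stein factorization. The form $\alpha$ trivializes $m(K_{W_z/C}+\Theta_z)$. The canonical bundle formula gives
$$
K_{C'/C}+B_{C'}+M_{C'}\sim_\Q0.
$$
The first two terms are effective and the third is nef. So $C'\to C$ is \'etale, $B_{C'}=0$, and $\deg M_{C'}=0$.

By \cite[Theorem 3.3]{A05}, a klt-trivial fibration with effective boundary and numerically trivial moduli part is generically isotrivial. Thus, after a finite base change $C''\to C'$, our family is generically $(N,\Theta_N)\times C''$. We have $\alpha=b\,\alpha_N$ with $b\in\C(C'')$. Since $B_{C'}=0$, the family is locally stable, and this persists on $C''$. Hence $b$ has no zeros or poles and is constant.

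It follows that, after adding the fiber over a point of $C'$, the pair has exactly one lc place. Over $t_0$ and $t_1$ this pair is dlt. So each connected component of these fibers is irreducible and klt, and with its form it is birational to $(N,b\,\alpha_N)$. These components are therefore the general fibers of sources of $Z_i\times t_0$ and $Z_i\times t_1$.
\end{proof}

\begin{lem}\label{volume}
Let $(N_\sigma,\alpha_\sigma)$, $\sigma\in U$, be an algebraic family of projective klt pairs with nowhere vanishing log $m$-canonical forms, where $U$ is irreducible. Suppose that the members over a Zariski dense subset are birational to one another, together with their forms. Then $\int_{N_\sigma}|\alpha_\sigma|^{2/m}$ is constant on a dense Zariski open subset.
\end{lem}

\begin{proof}
We extract an $m$-th root of $\alpha_\sigma$, resolve, and replace $U$ by a dominant \'etale cover of an open subset. We get a smooth projective family of connected $n$-folds, again denoted by $N_\sigma$, with holomorphic $n$-forms $\omega_\sigma$. After fixing a root of unity, a Zariski dense set of members is birational to one pair $(N,\omega)$.

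Let $\Lambda\subset H^n(N,\mathbb Z)/\text{torsion}$ be the smallest saturated sub Hodge structure with $\omega\in\Lambda_\C$. Pull-back by a birational morphism of smooth projective varieties is a split isometric embedding. Thus each member of the dense set has an isometric embedding of Hodge structures $\iota_\sigma:\Lambda\to H^n(N_\sigma,\mathbb Z)/\text{torsion}$ with $\iota_\sigma(\omega)=\omega_\sigma$. Its image is primitive cohomology, because $\omega_\sigma$ is primitive.

The $\iota_\sigma$ are integral Hodge classes of fixed norm in the polarized variation $\operatorname{Hom}(\Lambda,H^n_{\rm prim})$. By \cite[Theorem 1.1]{CDK}, such classes form an algebraic variety which is finite over $U$. Some component $U'$ of the Zariski closure of the $\iota_\sigma$ in this variety dominates $U$. After shrinking $U$, it is finite \'etale over $U$, and it carries a flat section $\iota$. By regularity of the Gauss--Manin connection, $\iota(\omega)$ is algebraic. It equals $\omega_\sigma$ on a dense set, hence everywhere. So $\omega_\sigma$ is flat, and $\int\omega_\sigma\wedge\overline{\omega_\sigma}$ is constant.
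\end{proof}

\begin{proof}[Proof of {\rm(T2)} in Theorem \ref{tame}]
Let $V_0$ be the base of the given family. Fix $p\in\cH_1^\vee\setminus0$ with support $Z$. Choose $l$ so that $\mathcal G=\bigoplus_{k=1}^l\cH_k$ embeds $\widehat\cX$ over $V_0$, and let $R$ be the space of functions on $\widehat Z$ of weights $1,\dots,l$. An admissible isomorphism $u$ from $\widehat Z$ into the fiber over $t$ is determined by $u^*\in\operatorname{Hom}(\mathcal G_t,R)$. So these isomorphisms form a subset of a vector bundle over $V_0$.

Let $U$ be one of the finitely many components of the Zariski closure of this subset. By Lemma \ref{curves}, it is enough to show that $u\mapsto p\circ u^*$ sends $U$ into a complete subvariety of $\cH_1^\vee\setminus0$.

Take a smooth projective model $V\to V_0$ of $U$, and pull the family back to $V$. Being an embedding onto a union of strata is a constructible condition. So, on a dense open subset $V^\circ$ common to $U$ and $V$, the universal map gives $\widehat Z\times V^\circ\simeq\widehat\cZ|_{V^\circ}$ for a union of strata $\cZ$. We may assume that $V\setminus V^\circ$ is an snc divisor and that sources restrict to sources on the fibers over $V^\circ$.

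Fix a component of $\cZ$, so that $S|_{V^\circ}=S^*\times V^\circ$, and take $\alpha$ pulled back from $S^*$. Choose a countable Zariski dense set of admissible points in $V^\circ$. For very general $z\in S^*$, Lemma \ref{volume} applies along $z\times V^\circ$. By continuity, $\vol_\alpha$ is the pull-back of a positive continuous function on $S^*$ over a dense open set. By \ref{sources}, no component of $\bM_\alpha$ dominates $S^*$. By \eqref{eq-alpha}, $B_S$ is constant over $V^\circ$.

Lemma \ref{extend} gives $(S,B_S)=(S^*,B^*)\times V$. By \eqref{eq-alpha} again, $\dv(\alpha)$ has no component over $V\setminus V^\circ$. So the identification of $m\psi|_S$ with a pull-back from $S^*$ extends over $V$. By normalization, so does $\widehat S\simeq\widehat S^*\times V^\circ$.

This holds for every component of $\cZ$, so $u^*:\cH_1\to R\otimes\cO_V$ is regular on all of $V$. By \eqref{nowhere}, $p\circ u^*$ vanishes nowhere. It defines a morphism from the projective variety $V$ to $\cH_1^\vee\setminus0$, whose image is the complete subvariety we need.
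\end{proof}

\section{Proof of the main results}\label{sec6}

\begin{proof}[Proof of Theorem \ref{main1}]
We may assume that $Y$ is affine, that we have a splitting $\phi_0$, and that $-r\Delta$ is the divisor of a rational $r$-canonical form. Adjoin an $r$-th root $\Omega$ of this form to $\C(X)$. Let $\widetilde X$ be a smooth model of the resulting field which dominates $X$, is projective over $Y$, and on which $\dv(\Omega)$ has snc support. By \ref{orders}, $\Omega$ has only simple poles. Let $T$ be its polar divisor and let $\widetilde f:\widetilde X\to Y$ be the projection.

Let $s$ be a local section of $\widetilde f_*\omega_{\widetilde X}(T)$. Let $F\subset X$ be a prime divisor with $\delta=\mult_F\Delta$, and let $w$ extend $\ord_F$. Then
$$
w(s/\Omega)=a_w(s)-(1-\delta),\qquad a_w(s)\geq0.
$$
If $\delta<1$, then $w$ is not an lc place of $(\widetilde X,T)$, so $a_w(s)>0$. Hence $\Tr(s/\Omega)$ is a section of $\cO_X(\lceil-\Delta^{<1}\rceil)$. We obtain
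$$
\phi:\widetilde f_*\omega_{\widetilde X}(T)\to\cO_Y,\qquad\phi(s)=\phi_0(\Tr(s/\Omega))/[\C(\widetilde X):\C(X)].
$$
Let $H$ be the generic stalk of the sheaf on the left. We are in the setting of \ref{setting} with $c=1$. Condition (a) holds since $(X,\Delta)$ is sub lc, and it is strict if all lc centers are dominant. For (b), note that $a_E(s)>0$ means that $s$ has no vertical pole over the generic point of $E$.

By unipotent reduction, there is an alteration $V_0\to\overline Y$ with an snc divisor $\Sigma$ and the following property. The generic fiber of $(\widetilde X,T)$ extends to a projective log smooth pair $q:(\cX,\mathcal T)\to V_0$ whose strata are dominant and smooth over $V_0\setminus\Sigma$, with unipotent local monodromies. By \cite{F04} and \cite{FF}, the sheaf $\cH=q_*\omega_{\cX/V_0}(\mathcal T)$ is the canonical extension of the lowest Hodge piece, and it is locally free and nef. We identify its generic fiber with $H\otimes\C(V_0)$ by means of $\theta$.

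Canonical extensions commute with pull-back. So at a valuation $v'$ with semistable reduction, $\cH\otimes\cO_{v'}$ is the module of relative log canonical forms on the semistable model. There $|s|_{v'}$ is the least order of $s$ along the components of the special fiber. Thus $\cH$ is a model bundle.

Proposition \ref{prop-split} gives a generalized log canonical structure $(Y',B)$. If $K_Y$ is $\Q$-Cartier, the negativity lemma gives $K_{Y'}+B\geq\pi^*K_Y$ over $Y$, so $Y$ is lc. This proves (1). In case (2), $(Y',B)$ is sub klt over $Y$, and $-(K_{Y'}+B)$ is nef and big over $Y$. We can therefore choose $0\leq\Gamma\sim_\Q-(K_{Y'}+B)$ over $Y$ with $(Y',B+\Gamma)$ sub klt. Then $(Y,\pi_*(B+\Gamma))$ is klt.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that $Y$ is affine, that $L\geq0$ and $L\sim_\Q c(K_X+\Theta)$, and that $\phi:f_*\cO_X(L)\to\cO_Y$ satisfies $\phi(1)=1$.

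{\em Step 1.} We pass to the relative log canonical model. Let $\mu:X_1\to X$ be a log resolution which is projective over $Y$. For an exceptional divisor $F$ of discrepancy $a\geq-1$, the interval $[a,a+1]$ contains a nonnegative element $e_F$ of $\frac1c\mathbb Z$. Put $E_1=\sum e_FF$. We replace $K_X+\Theta$ by $\mu^*(K_X+\Theta)+E_1$ and $L$ by $\mu^*L+cE_1$. The pair is now log smooth and lc, and $f_*\cO_X(L)$ is unchanged.

By Theorem \ref{gmm} we get a good minimal model $(X',\Theta')$ over $Y$. Let $h:X'\to S$ be the contraction over $Y$ defined by $K_{X'}+\Theta'$. The strict transform $L'$ of $L$ is an effective integral divisor with $L'\sim_{\Q,h}0$. So $L'=h^*D$ for an effective $\Q$-Cartier $\Q$-divisor $D$, ample over $Y$, and
$$
H^0(X,L)=H^0(X',L')=H^0(S,\lfloor D\rfloor).
$$
For a prime divisor $F\subset S$, let $q_F$ be the denominator of $\mult_FD$. It divides the multiplicities of all components of $h^*F$ which dominate $F$. So the discriminant of $h$ has coefficient at least $1-1/q_F$ at $F$. By Theorem \ref{bfmt}, there is an lc pair $(S,\Theta_S)$ with
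\begin{equation}\label{orb}
D\sim_\Q c(K_S+\Theta_S),\qquad\delta_F:=\mult_F\Theta_S\geq1-1/q_F.
\end{equation}

{\em Step 2.} We check the conditions of \ref{setting} for $S\to Y$. Write $c=m/r$ with $m$ and $r$ sufficiently divisible. Choose a rational $m$-canonical form $\Omega^r$ on $S$ with $\dv(\Omega^r)+m\Theta_S=rD$. Put $H=H^0(S_\eta,\lfloor D\rfloor)\Omega$, where $S_\eta$ is the generic fiber. Condition (a) holds because $(S,\Theta_S)$ is lc and $D\geq0$.

For (b), let $s=u\Omega$ satisfy $a_E(s)>c-1$. For every prime divisor $F\subset S$ over the generic point of $E$, we have
$$
\ord_Fu+\mult_FD+c(1-\delta_F)=a_F(s^r)/r\geq a_E(s)>c-1.
$$
Thus $\ord_Fu+\mult_FD>c\delta_F-1\geq-1/q_F$. The left side lies in $\frac1{q_F}\mathbb Z$, so it is nonnegative. Hence $u$ is a section of $f_*\cO_X(L)$ at the generic point of $E$, and $\ord_E\phi(s)\geq0$.

{\em Step 3.} We construct a model bundle. Extend the generic fiber of $(S,\Theta_S)$ to a stable family $\cX\to V_0$ over an alteration of $\overline Y$. We enlarge $m$ and $r$ so that $m$ is even and $m\psi$ is Cartier. By means of $\Omega^r$ and $\theta^m$, the scheme
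$$
\Spec_{S_\eta}\bigoplus_{k\in\mathbb Z}\cO(\lfloor kD\rfloor)
$$
gives a $\mu_r$-cover of the generic fiber of $\cX[m\psi]$. Let $\widehat\cX$ be the normalization of $\cX[m\psi]$ in this cover.

After blowing up $V_0$, all vertical branch divisors lie over an snc divisor. We replace $V_0$ by a Kawamata cover whose ramification indices along this divisor are divisible by $r$. By Abhyankar's lemma there are then no vertical branch divisors. Along a horizontal divisor $F$ the ramification index is $q_F$. So the crepant boundary on $\widehat\cX$ is effective by \eqref{orb}. By the criterion in \ref{stable}, $\widehat\cX\to V_0$ is locally stable. We have obtained a rooted family.

Its bundle $\cH_1$ has generic fiber $H\otimes\C(V_0)$. Let $E$ be a prime divisor on a smooth blow-up of $V_0$. By local stability, $|s|_E$ is the least order of the function $s$ along the components of the reduced fiber of $\widehat\cX$ over the generic point of $E$. Since $\cH_1$ commutes with base change, it is a model bundle.

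{\em Step 4.} Let $\pi:Y'\to\overline Y$ and $B$ be given by Proposition \ref{prop-split}. By Theorem \ref{tame} and Lemma \ref{tame-basic}, $-(K_{Y'}+B)$ is tame. Let $H_\infty\geq0$ be a very ample divisor with support $\overline Y\setminus Y$. After blowing up $Y'$ and enlarging $H_\infty$, the divisor $B_1=B-\pi^*H_\infty$ has snc support and coefficients at most one. Moreover, $-(K_{Y'}+B_1)$ is tame and big.

Theorem \ref{complement} gives a sub lc pair $(Y',B^+)$ with $K_{Y'}+B^+\sim_\Q0$ such that $\Delta_Y=(\pi_*B^+)|_Y$ is effective. Thus $(Y,\Delta_Y)$ is log canonical.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Put $L=\lceil-\Delta^{<1}\rceil$. By assumption, the coefficients of $\Delta+L$ along $\Supp L$ lie in $(0,1)$. So $\Theta=\Delta+(1-\delta)L$ is a boundary for small rational $\delta>0$. We apply Theorem \ref{main2} with $c=1/(1-\delta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
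If $Y$ is of lc type, then $(*)_c$ holds locally with $X=Y$ and $L=0$. So (1) follows from Theorem \ref{main2}. Assume $(*)_1$. As at the beginning of the proof of Theorem \ref{main2}, we may assume that $(X,\Theta)$ is log smooth, that $L\geq0$, and that $\cO_Y\to f_*\cO_X(L)$ splits. We may also assume that $\Theta+L$ has snc support. Put $\Delta=\Theta-L$. Then $\lceil-\Delta^{<1}\rceil\leq L$, so Theorem \ref{main1} gives (2). Statement (3) is Example \ref{ex-sharp}.
\end{proof}

\section{Examples}\label{sec7}

The first example shows that nothing can be said for $c<1$.

\begin{ex}\label{ex-sharp}
Let $Y$ be any normal affine variety of positive dimension, let $Y'\to Y$ be a projective resolution, and let $0<c<1$. Choose a very ample divisor $H$ on $Y'$ such that $(1/c-1)H-K_{Y'}$ is ample. Let $\rho:X\to Y'$ be the double cover branched along a general member of a very ample subsystem of $|2H|$, and put $L=\rho^*H$. Then
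$$
\tfrac1cL-K_X\sim_\Q\rho^*\big((1/c-1)H-K_{Y'}\big)
$$
is ample. So $L\sim_\Q c(K_X+\Theta)$ for a klt pair $(X,\Theta)$. Since $\rho_*\cO_X(L)=\cO_{Y'}(H)\oplus\cO_{Y'}$, the direct image of $\cO_X(L)$ on $Y$ has $\cO_Y$ as a summand.
\end{ex}

The second example shows that Theorem \ref{main2} does not follow from the conclusion of Theorem \ref{main1}. It is also the kind of singularity which a proof of Conjecture \ref{conj} has to exclude.

\begin{ex}[{cf.~\cite{Zha}}]\label{ex-cone}
Let $V$ be the ruled surface given by the nonsplit self-extension of the structure sheaf of an elliptic curve. Then $-K_V\sim2C$, where $C$ is a nef section with $C^2=0$ and $h^0(V,kC)=1$ for all $k\geq0$. Let $Y$ be the normal affine cone over $V$ for an ample divisor $H$, and let $Y'\to Y$ be the resolution with exceptional divisor $V$. Then $(Y',V)$ is a generalized log canonical structure on $Y$.

Suppose that $(Y,\Delta_Y)$ is lc near the vertex. Write its crepant pull-back as $\Delta'+aV$ with $a\leq1$. Restricting to $V$, we get
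$$
2C\sim_\Q\Delta'|_V+(1-a)H.
$$
Since $C$ is not big, $a=1$, and hence $\Delta'|_V=2C$. But $(V,\Delta'|_V)$ is lc by adjunction, a contradiction. So $Y$ is not of lc type. By Theorem \ref{main2}, it does not satisfy $(*)_c$ for any $c>1$.
\end{ex}

\end{document}
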